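\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Reg}{\mathsf{Regret}}
\newcommand{\MR}{\mathsf R}
\newcommand{\SubE}{\mathsf{SubE}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\renewcommand{\hat}{\widehat}

\title{Empirical Bayes via local ERM and Hilbert--Schmidt norms:\\ sharp regret in the Poisson model}
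\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jana, Polyanskiy, Teh and Wu showed that monotone empirical risk minimization (ERM) attains the optimal regret for Poisson means when the prior has a fixed support bound $h$ or a fixed subexponential parameter $s$. We determine the minimax regret for all $h,s\in(0,\infty)$, up to factors that depend only on the dimension. In one dimension this answers a question of Polyanskiy and Wu. In higher dimensions it proves that the powers of $\log n$ in the known upper bounds are necessary. We also remove every logarithmic factor from the known rate for priors with a bounded moment, where the monotone ERM turns out to be polynomially suboptimal. One estimator, built from local weighted least squares and given no information about the class of priors, attains all of these rates. Its analysis rests on a Hilbert--Schmidt bound for the difference operator on weighted trigonometric polynomials.
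\end{abstract}

\tableofcontents

\section{Introduction}

Empirical Bayes methods learn a decision rule from many related observations and compete with an oracle that knows the prior. In the Poisson model, a parameter $\theta\in\R_+^d$ is drawn from a prior $\pi$, and the observation $X\in\Z_+^d$ has independent coordinates $X_i\sim\mathrm{Poi}(\theta_i)$. Write $q_\theta$ for the conditional mass function of $X$ and $p=\int q_\theta\,d\pi(\theta)$ for its marginal. The oracle uses the posterior mean
\[
f_i^*(x)=\E[\theta_i\mid X=x]=(x_i+1)\frac{p(x+e_i)}{p(x)},
\]
which we set to zero where $p(x)=0$. A rule $\hat f$ trained on $n$ independent draws from $p$ has excess squared error, or \emph{regret},
\[
\Reg_\pi(\hat f)=\E\sum_x p(x)\,|\hat f(x)-f^*(x)|^2 .
\]
The minimax regret over a class $\mathcal G$ of priors is $\MR_n(\mathcal G)=\inf_{\hat f}\sup_{\pi\in\mathcal G}\Reg_\pi(\hat f)$. We study the classes
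\begin{gather*}
\cP(h)=\{\pi:\pi([0,h]^d)=1\},\qquad
\mathcal M_\alpha(s)=\{\pi:\E|\theta|_\infty^\alpha\le s^\alpha\},\\
\SubE(s)=\{\pi:\pi(\theta_i\ge t)\le 2e^{-t/s}\text{ for all }i\text{ and }t>0\}.
\end{gather*}

For $d=1$ and fixed $h,s$, the minimax regrets over $\cP(h)$ and $\SubE(s)$ have orders $\frac1n(\frac{\log n}{\log\log n})^2$ and $\frac1n\log^3n$ \cite{BGR13,PW21}. The constants in these statements depend on the scale of the prior. Polyanskiy and Wu \cite[Section 1.1]{PW21} posed the following problem.
\begin{quote}
\emph{What is the minimax regret, up to a constant factor, uniformly over the scale of the prior?}
\end{quote}
We solve it in every fixed dimension.

\subsection{Empirical Bayes via local empirical risk minimization}

For $d=1$, Jana, Polyanskiy, Teh and Wu \cite{JPTW23} minimize $\hat\E[f(X)^2-2Xf(X-1)]$ over nondecreasing $f$, where $\hat\E$ denotes the sample average. Their main theorem bounds the regret of the minimizer by
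\begin{equation}\label{eq:old}
\frac{C\max\{1,h\}^3}{n}\Big(\frac{\log n}{\log\log n}\Big)^2\ \text{ on }\cP(h),\qquad
\frac{C\max\{1,s\}^3}{n}\log^3n\ \text{ on }\SubE(s).
\end{equation}
Monotonicity does not capture the smoothness of $p$, which varies on a scale of about $\sqrt x$ near a large count $x$. To exploit this smoothness, we cut the sample space into boxes of data-dependent size. On each box we fit a trigonometric polynomial to $p$ by weighted least squares, with a weight obtained from a pilot histogram. We then insert the fit into the formula for $f^*$.

The difficulty is that $f^*$ involves differences of $p$, and the weight can vary by a power of $n$ within a box. The stochastic error of a linear fit, however, depends only on the Hilbert--Schmidt norm of the difference operator. A determinant identity bounds this norm with no logarithmic loss, for every weight whose logarithm is Lipschitz (Lemma~\ref{lem:hs}).

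\subsection{Regret optimality}

Throughout, $C$, $c$ and the constants in $\lesssim,\gtrsim,\asymp$ depend only on $d$, and also on $\alpha$ in statements about $\mathcal M_\alpha$. We assume that $n$ exceeds a constant with the same dependence. Define
\[
\kappa(n,h)=\frac{\log n}{\log\big(e+\frac{\log n}{h}\big)}.
\]

\begin{theorem}[Sharp regret at every scale]\label{thm:main}
For all $h,s>0$,
\[
\MR_n(\cP(h))\asymp
\begin{cases}
h^2, & h\le 1/n,\\[2pt]
\dfrac hn\,\kappa(n,h)^{d+1}, & 1/n\le h\le\log n,\\[8pt]
\dfrac{h^{1+d/2}}{n}\log^{1+d/2}\Big(e+\dfrac n{h^{d/2}}\Big), & \log n\le h\le n^{2/d},\\[8pt]
h, & h\ge n^{2/d},
\end{cases}
\]
and
\[
\MR_n(\SubE(s))\asymp
\begin{cases}
s^2, & s\le 1/n,\\[2pt]
\dfrac{s\log(e+ns^2)}{n}\Big(\dfrac{\log n}{\log(e+1/s)}\Big)^{d+1}, & 1/n\le s\le1,\\[8pt]
\dfrac{s^{1+d/2}}{n}\log^{d+2}\Big(e+\dfrac n{s^{d/2}}\Big), & 1\le s\le n^{2/d},\\[8pt]
s, & s\ge n^{2/d}.
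\end{cases}
\]
All the upper bounds are attained by the estimator of Section~\ref{sec:alg}, which depends on neither $h$ nor $s$.
\end{theorem}

For $d=1$, fixed $h,s\ge1$ and large $n$, the factors $h^3$ and $s^3$ in \eqref{eq:old} are thus replaced by $h$ and $s^{3/2}$, and no estimator can do better. The same estimator is optimal for heavy tails.

\begin{theorem}[Heavy tails]\label{thm:moment}
For $\alpha>1$ and $s\ge1$,
\[
\MR_n(\mathcal M_\alpha(s))\asymp\min\Big\{s,\ \frac1n\,(ns^\alpha)^{\frac{d+2}{2\alpha+d}}\Big\},
\]
and the estimator of Section~\ref{sec:alg} attains this rate.
\end{theorem}

For $d=s=1$ the rate is $n^{-1+3/(2\alpha+1)}$. Shen and Wu \cite{SW22} obtained it up to polylogarithmic factors.

\begin{remark}[A different estimator is needed]
Let $d=1$ and $\pi=(1-\frac1n)\delta_0+\frac1n\delta_h$ with $h\ge1$. With probability at least $1/4$ all training observations are zero. The ERM rule, as defined in \cite{JPTW23}, is then identically zero, whereas $f^*(x)=h$ for $x\ge1$. Its regret is therefore at least $(1-e^{-1})h^2/(4n)$, which is suboptimal on $\cP(h)$ once $h\gg\log^3n$. The choice $h=n^{1/\alpha}$ gives a prior in $\mathcal M_\alpha(1)$ with regret $\gtrsim n^{-1+2/\alpha}$. So the optimality of that rule does not extend to heavy tails, a question left open in \cite{JPTW23}.
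\end{remark}

\subsection{Multiple dimensions}

For general $d$, \cite[Theorem 2]{JPTW23} gives upper bounds that its authors conjectured to be nearly optimal. Theorem~\ref{thm:main} shows that their dependence on $n$ is exactly optimal.

\begin{corollary}
For fixed $d,h,s$, as $n\to\infty$,
\[
\MR_n(\cP(h))=\Theta\Big(\frac1n\Big(\frac{\log n}{\log\log n}\Big)^{d+1}\Big),\qquad
\MR_n(\SubE(s))=\Theta\Big(\frac{\log^{d+2}n}{n}\Big).
\]
\end{corollary}

For fixed $h,s\ge1$, the prefactors $h^{d+2}$ and $s^{d+2}$ in \cite{JPTW23} improve to $h$ and $s^{1+d/2}$. We do not track how the constants grow with $d$.

\subsection{Related work}

The estimator of Robbins \cite{Rob56} was analyzed in \cite{BGR13,PW21}, and minimum-distance estimators in \cite{JPW22}. ERM with a monotonicity constraint was proposed for the Gaussian model in \cite{BZ22}. For large $h$, the results of \cite{SW22} give the rate $h^{3/2}/n$ in one dimension up to logarithmic factors; see also \cite[Section 3.2]{CTHP26}. The recent paper \cite{KPT26} treats posterior moments at fixed scale, and records that no regret lower bound was known for $d>1$.

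Several ingredients below have precedents. Truncating the denominator of the Bayes rule goes back to \cite{Zha97,JZ09}. Quadratic partitions of the Poisson scale appear in \cite{HJW18,SW22}. The closest relative of Lemma~\ref{lem:hs} is due to Chen and Wu \cite{CW26}. In the Gaussian model they bound the operator norm of differentiation on weighted polynomials, using its triangular form and a Frobenius-norm estimate. Our lower bound follows the program of \cite{PW21}, which applies Assouad's lemma to multiplicative perturbations of a prior. We replace its explicit special functions by a dimension count, and combine separated copies of the construction in the spirit of \cite{SW22}. Our rule need not be monotone; the monotonization of \cite{vH77} is available if that property is wanted, but we do not use it.

Section~\ref{sec:upper} defines the estimator and proves the upper bounds. Section~\ref{sec:lower} proves the lower bounds. The appendices contain the supporting estimates.

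\section{Regret guarantees for local ERM via Hilbert--Schmidt norms}\label{sec:upper}

Square roots of vectors are taken coordinatewise. We write $\Delta_ig(x)=g(x+e_i)-g(x)$ and $\nabla_ig(x)=g(x)-g(x-e_i)$, and $[y]_\tau$ for $y$ clipped to $[-\tau,\tau]$. With $R=|\sqrt X-\sqrt\theta|$, Appendix~\ref{app:mix} shows that
\begin{equation}\label{eq:poi}
q_\theta(x)\le e^{-|\sqrt x-\sqrt\theta|^2}\prod_i(x_i+1)^{-1/2},\qquad \E[e^{R^2/2}\mid\theta]\le C .
\end{equation}
We also use that $f_i^*$ is nondecreasing in $x_i$, which follows from Cauchy--Schwarz.

\subsection{The local ERM algorithm}\label{sec:alg}

Replacing $n$ by $\lfloor n/3\rfloor$ changes our rates only by constant factors, so we assume three independent samples of size $n$. Let $K$ be a sufficiently large integer depending only on $d$. The numbered constants $C_1,C_2,C_3$ below do not depend on $K$.

\paragraph{Boxes.}
A \emph{level} is a number $L\in\{4,16,64,\dots\}$. For $\sigma\in\{1,2,\dots\}^d$ put
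\[
l_i=(\sigma_i-1)^2L,\qquad a_i=\sigma_i^2L,\qquad a_Q=\max_ia_i,\qquad Q=\prod_i[l_i,a_i).
\]
Here and below, intervals of counts consist of integers. The boxes $Q$ of each level partition $\Z_+^d$, and these partitions are nested. Let $\dist(y,Q)$ be the Euclidean distance from $\sqrt y$ to the cube $\prod_i[\sqrt{l_i},\sqrt{a_i}]$, whose side is $\sqrt L$. From the first sample compute
\[
M(Q)=\sum_{X\text{ in the sample}}e^{-\dist(X,Q)^2/8},\qquad\text{and let } m(Q)=\E M(Q).
\]

\paragraph{Window and function class.}
Fix $Q$. Call coordinate $i$ \emph{smooth} if $\sigma_i>K$, and \emph{raw} otherwise.
\begin{itemize}
\item For smooth $i$, let $W_i=[l_i-\sigma_iL,\,l_i+3\sigma_iL)$, cut into $4L$ cells of length $\sigma_i$. Regard $W_i$ as half of the discrete circle $\T_i=\Z/(8\sigma_iL\Z)$. Let $V_i$ be the real trigonometric polynomials on $\T_i$ with frequencies $|\omega|\le K/\sigma_i$. Let $\chi_i$ be the indicator of $[l_i-\sigma_iL,\,l_i+2\sigma_iL)$ convolved $L$ times with the uniform law on $\{0,\dots,\sigma_i-1\}$.
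\item For raw $i$, let $W_i=\T_i=[l_i,a_i]$, cut into singletons. Let $V_i$ be all functions on $W_i$, and let $\chi_i$ be the indicator of $W_i$.
\end{itemize}
Take products to obtain $W$, its cells, $\T$, $V=\bigotimes_iV_i$ and $\chi=\prod_i\chi_i$. Then $0\le\chi\le1$, $\chi$ vanishes outside $W$, and $\chi=1$ on $\prod_i[l_i,a_i]$. Both $\dim V$ and the number of cells are $\lesssim L^d$. Each cell has $\nu=\prod_{i\text{ smooth}}\sigma_i$ points. Put
\[
\rho=\frac{KL}{n\nu},\qquad \tau_i=K\sigma_iL .
\]

\paragraph{Weight.}
For $y\in W$ let $\tilde w(y)=\rho+N/(n\nu)$, where $N$ counts the points of the second sample in the cell of $y$. For $x\in\T$ define
\[
w(x)=\rho\vee\max_y\ \tilde w(y)\exp\Big(-K\sum_{i\text{ smooth}}\frac{|x_i-y_i|}{\sigma_i}\Big).
\]
Distances are circular, and the maximum is over those $y\in W$ that agree with $x$ in the raw coordinates. By construction, $|\Delta_i\log w|\le K/\sigma_i$ on $\T$ for each smooth $i$.

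\paragraph{Local ERM.}
Using the third sample, set
\begin{equation}\label{eq:erm}
\hat p=\mathop{\rm argmin}_{r\in V}\ \sum_{x\in\T}\frac{r(x)^2}{w(x)}-2\,\hat\E\Big[\frac{\chi(X)r(X)}{w(X)}\Big],\qquad
\hat f_i^Q(x)=x_i+1+\Big[\frac{(x_i+1)\Delta_i\hat p(x)}{\hat p(x)\vee\rho}\Big]_{\tau_i}
\end{equation}
for $x\in Q$. Observations outside $W$ contribute zero to the average.

\paragraph{The estimator.}
On the corner $\cC=\{x:|x|_\infty\le K\log n\}$ use the following variant of Robbins' rule, where $N(x)$ is the number of occurrences of $x$ in the third sample:
\begin{equation}\label{eq:rob}
\hat f_i(x)=(x_i+1)\frac{(N(x+e_i)-1)_+}{N(x)+1}.
\end{equation}
For $x\notin\cC$ put $\hat f(x)=\hat f^Q(x)$, where $Q$ is the box of smallest level $L$ that contains $x$ and satisfies $M(Q)\le e^L$. Since $M(Q)\le n$, this level is at most $4\log n$. In particular, \eqref{eq:erm} is a linear least-squares problem with $O(\log^dn)$ unknowns, and
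\begin{equation}\label{eq:growth}
|\hat f(x)|\lesssim|x|_\infty\qquad(x\notin\cC).
\end{equation}

\subsection{Risk bounds on one box via Hilbert--Schmidt norms}

\begin{proposition}\label{prop:box}
Let $Q$ have level $L$, and let $\mathrm{Loss}(Q)=\sum_{x\in Q}p(x)|\hat f^Q(x)-f^*(x)|^2$. For every realization of the data,
\begin{equation}\label{eq:crude}
\mathrm{Loss}(Q)\lesssim a_QL\,m(Q)/n .
\end{equation}
If $m(Q)\le2e^L$, then also $\E\,\mathrm{Loss}(Q)\lesssim a_QL^{d+1}/n$.
\end{proposition}

Equip functions on $\T$ with the inner product $\langle r,r'\rangle=\sum_\T rr'/w$ and its norm $\|\cdot\|$. The next lemma is the key estimate. It requires nothing of the weight beyond the Lipschitz bound on $\log w$.

\begin{lemma}\label{lem:hs}
Let $i$ be smooth and $b=K/\sigma_i<1$. As an operator on $(V,\|\cdot\|)$, the difference $\Delta_i$ satisfies $\|\Delta_i\|_\HS^2\le2b^2\dim V$.
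\end{lemma}

\begin{proof}
The shift $S=I+\Delta_i$ preserves $V$. Its eigenvalues are $e^{\mathrm i\omega_j}$ with $|\omega_j|\le b$, whichever inner product is used. Since $\|Sr\|^2=\sum_xr(x)^2/w(x-e_i)$, its squared singular values are $e^{t_j}$ with $|t_j|\le b$. Moreover $\sum_jt_j=2\log|\det S|=0$. Hence
\[
\|S-I\|_\HS^2=\sum_je^{t_j}-2\operatorname{tr}S+\dim V
=\sum_j(e^{t_j}-1-t_j)+\sum_j2(1-\cos\omega_j)\le2b^2\dim V.\qedhere
\]
\end{proof}

Put $\bar p=p\vee\rho$ and $u_i(x)=f_i^*(x)-x_i-1$, so that $pu_i=(x_i+1)\Delta_ip$. The following regularity properties are proved in Appendix~\ref{app:mix}.

\begin{lemma}\label{lem:reg}
For every box,
\begin{equation}\label{eq:mass}
\int e^{-\dist(\theta,Q)^2/4}\,d\pi(\theta)\le Cm(Q)/n .
\end{equation}
If $m(Q)\le2e^L$, the following also hold.
\begin{enumerate}
\item[(a)] For every $x\in W$ and every $i$, either $|u_i(x)|\le C_2\sigma_iL$ or $p(x)u_i(x)^2\le C_2\rho\sigma_i^2$. Consequently,
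\begin{equation}\label{eq:lip}
(x_i+1)|\Delta_ip(x)|\le C_2\sigma_iL\,\bar p(x).
\end{equation}
\item[(b)] Regard $g=\chi p$ as a function on $\T$ that vanishes outside $W$. Let $\xi$ be $g$ minus its unweighted orthogonal projection on $V$. Then $\sum_\T\xi^2\lesssim\rho/n$, and $\sigma_i^2\sum_\T(\Delta_i\xi)^2\lesssim\rho/n$ for smooth $i$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
\emph{Step 1: the bound \eqref{eq:crude}.}
We have $|\hat f^Q_i-f_i^*|\le\tau_i+|u_i|$, with $\tau_i^2\le K^2a_QL$ and $\PP(X\in Q)\le m(Q)/n$. On the event $X\in Q$ we have $R\ge\dist(\theta,Q)$, so
\[
(\theta_i-X_i-1)^2\lesssim a_QR^2+R^4+1\lesssim a_Q\,e^{R^2/2}e^{-\dist(\theta,Q)^2/4}.
\]
Jensen's inequality, \eqref{eq:poi} and \eqref{eq:mass} give $\sum_Qpu_i^2\lesssim a_Qm(Q)/n$. This proves \eqref{eq:crude}. From now on assume $m(Q)\le2e^L$.

\emph{Step 2: the weight is accurate.}
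Take $K\ge\max\{4C_2,32\}$. For smooth $i$ and $x\in W$ we have $a_i/2\le x_i\le2a_i$, so \eqref{eq:lip} gives
\begin{equation}\label{eq:loglip}
|\Delta_i\log\bar p(x)|\le4C_2/\sigma_i\le K/\sigma_i .
\end{equation}
In particular, $\bar p$ varies by a bounded factor on each cell. By Bernstein's inequality, a cell count $N$ satisfies $|N-\E N|\le(\E N+KL)/2$ except with probability $2e^{-KL/10}$. The event that some cell fails has probability $\lesssim L^de^{-KL/10}$. By \eqref{eq:crude}, it contributes $\lesssim a_QL^{d+1}/n$ to the expected loss.

Condition on a second sample for which no cell fails. Then $\tilde w\asymp\bar p$ on $W$. Circular and ordinary distances agree on $W$, so \eqref{eq:loglip} yields
\begin{equation}\label{eq:w}
w\asymp\bar p\qquad\text{on }W.
\end{equation}

\emph{Step 3: the error of $\hat p$.}
Let $\Pi$ be the orthogonal projection on $V$ for $\langle\cdot,\cdot\rangle$, and let $p_n$ be the empirical distribution of the third sample. Then $\hat p=\Pi(\chi p_n)$, and
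\[
\delta:=\hat p-g=Y-\xi,\qquad Y:=\Pi(\chi p_n-g)+\Pi\xi\in V .
\]
Since $w\ge\rho$, Lemma~\ref{lem:reg}(b) gives $\|\xi\|^2\lesssim1/n$, and $\|\Delta_i\xi\|^2\lesssim1/(n\sigma_i^2)$ for smooth $i$. For $r\in V$, \eqref{eq:w} gives
\[
\E\langle Y,r\rangle^2\le\frac1n\sum_W\frac{p\,r^2}{w^2}+\|\xi\|^2\|r\|^2\lesssim\frac{\|r\|^2}{n}.
\]
Thus $\E\|AY\|^2\lesssim\|A\|_\HS^2/n$ for every operator $A$ on $V$. Taking $A=I$ and $A=\Delta_i$, and using Lemma~\ref{lem:hs}, we obtain
\begin{equation}\label{eq:dens}
\E\|\delta\|^2\lesssim\frac{L^d}{n},\qquad \E\|\Delta_i\delta\|^2\lesssim\frac{L^d}{n\sigma_i^2}\quad(i\text{ smooth}).
\end{equation}

\emph{Step 4: the error of the ratio.}
Let $\tilde u_i=(x_i+1)\Delta_ip/\bar p$. By \eqref{eq:lip}, $|\tilde u_i|\le\tau_i$ on $Q$. Whenever $D,D'>0$ and $|B/D|\le\tau$,
\[
\big|[B'/D']_\tau-B/D\big|\le\frac{2|B'-B|+4\tau|D'-D|}{D},
\]
as one sees by treating $D'\ge D/2$ and $D'<D/2$ separately. Since $g=p$ on $Q\cup(Q+e_i)$,
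\begin{equation}\label{eq:ratio}
\sum_Qp\,(\hat f_i^Q-x_i-1-\tilde u_i)^2\lesssim\sum_Q\frac{(x_i+1)^2(\Delta_i\delta)^2+\tau_i^2\delta^2}{\bar p}.
\end{equation}
For smooth $i$, \eqref{eq:w} and \eqref{eq:dens} bound the expectation of the right side by a constant times
\[
\Big(\frac{a_i^2}{\sigma_i^2}+\tau_i^2\Big)\frac{L^d}{n}\lesssim\frac{a_iL^{d+1}}{n}.
\]
For raw $i$, both $x_i+1$ and $\tau_i$ are $\lesssim L$, and \eqref{eq:lip} gives $(x_i+1)\bar p(x+e_i)\lesssim L\bar p(x)$. The right side of \eqref{eq:ratio} is then $\lesssim L^2\|\delta\|^2$, whose expectation is again $\lesssim a_iL^{d+1}/n$.

\emph{Step 5: the effect of truncation.}
We have $\tilde u_i=u_i$ where $p\ge\rho$, and $|\tilde u_i-u_i|\le|u_i|$ elsewhere. Since $\rho|Q|\lesssim L^{d+1}/n$, it remains to show that
\begin{equation}\label{eq:low}
\sum_{x\in Q:\ p(x)<\rho}p(x)u_i(x)^2\lesssim\rho a_i|Q| .
\end{equation}
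By Lemma~\ref{lem:reg}(a), each point with $|u_i|>\tau_i$ contributes $\lesssim\rho a_i$.

For the other points put $\bar u=[u_i]_{\tau_i}$ and $\phi=\min\{p,2\rho\}$, and note that $\bar u\,\Delta_i\phi\ge0$ everywhere. Suppose $x\in Q$, $p(x)<\rho$ and $|u_i(x)|\le\tau_i$. If $p(x+e_i)\le2\rho$, then $pu_i^2=(x_i+1)\bar u\,\Delta_i\phi$ at $x$. Otherwise $\Delta_i\phi\ge\rho$, and $pu_i^2\le\tau_i\bar u\,\Delta_i\phi$. In both cases $pu_i^2\lesssim a_i\bar u\,\Delta_i\phi$.

Monotonicity of $f_i^*$ gives $\Delta_i\bar u\ge-1$. Summation by parts along a line in direction $i$ therefore gives
\[
\sum_{l_i\le x_i<a_i}\bar u\,\Delta_i\phi\le2\rho\,(2\tau_i+a_i-l_i)\lesssim\rho\,(a_i-l_i).
\]
Adding over the lines that meet $Q$ proves \eqref{eq:low}.
\end{proof}

\subsection{Controlling the sum over boxes}

Let $\Psi(t)=\E[|\theta|_\infty\ind{|\theta|_\infty>t}]$.

\begin{proposition}\label{prop:sum}
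For every prior with finite mean, the regret incurred outside $\cC$ is $\lesssim\sum_LT_L$, where the sum is over levels $L\le4\log n$ and
\begin{equation}\label{eq:TL}
T_L=\min\Big\{e^{-L/8}\big(1+\Psi(0)\big),\ \inf_{t\ge\log n}\Big[\frac{(tL)^{1+d/2}}{n}+e^{-L/8}\Psi(t)\Big]\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
The event that the estimator uses $Q$ is independent of $\mathrm{Loss}(Q)$. We claim that
\begin{equation}\label{eq:used}
\PP(Q\text{ is used})\ \E\,\mathrm{Loss}(Q)\lesssim\frac{a_QL^{d+1}}{n}\min\{1,e^{-L/4}m(Q)\}.
\end{equation}
If $m(Q)>2e^L$, then $Q$ is used only when $M(Q)\le m(Q)/2$. This has probability at most $e^{-m(Q)/8}$ by the Chernoff bound, and \eqref{eq:crude} proves the claim. If $m(Q)\le2e^L$ and $L=4$, then \eqref{eq:crude} again suffices. If $m(Q)\le2e^L$ and $L>4$, then $Q$ is used only when some box $Q'\subset Q$ of level $L/4$ was rejected. In that case $M(Q)\ge M(Q')>e^{L/4}$, so Markov's inequality and Proposition~\ref{prop:box} prove the claim.

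Now fix $L$ and sum over boxes. The underlying cubes have side at least $2$, and $a_Q\lesssim|y|_\infty+L+\dist(y,Q)^2$. Hence, for every $y$,
\begin{equation}\label{eq:gauss}
\sum_Qa_Qe^{-\dist(y,Q)^2/8}\lesssim|y|_\infty+L .
\end{equation}
It follows that $\sum_Qa_Qm(Q)\lesssim n(\Psi(0)+L)$, which gives the first bound in \eqref{eq:TL}.

For the second, let $t\ge\log n$, so that $L\le16t$. There are $\lesssim(t/L)^{d/2}$ boxes with $a_Q\le256t$, and by \eqref{eq:used} they contribute $\lesssim(tL)^{1+d/2}/n$. If $a_Q>256t$ and $|y|_\infty\le16t$, then $\dist(y,Q)\ge\sqrt{a_Q}/2$. For such $y$, these boxes contribute $\lesssim e^{-t}$ to the sum in \eqref{eq:gauss}. Therefore
\[
\frac1n\sum_{Q:\,a_Q>256t}a_Qm(Q)\lesssim e^{-t}+\E\big[|X|_\infty\ind{|X|_\infty>16t}\big]\lesssim e^{-t}+\Psi(t).
\]
In the last step we used $\E[|X|_\infty\mid\theta]\le d|\theta|_\infty$ when $|\theta|_\infty>t$. When $|\theta|_\infty\le t$ and $|X|_\infty>16t$, we used $R^2\ge|X|_\infty/2>8t$ and \eqref{eq:poi}. Since $e^{-t}\le1/n$, the second bound follows.
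\end{proof}

For the corner we use a pointwise estimate, proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:rob}
The rule \eqref{eq:rob} satisfies, with $f=f_i^*(x)$,
\[
p(x)\,\E(\hat f_i(x)-f)^2\lesssim\min\Big\{p(x)f^2,\ \frac{(x_i+1)f+f^2}{n}\Big\}.
\]
\end{lemma}

If $f_i^*(x)>2t$, then $f_i^*(x)\le2\E[\theta_i\ind{\theta_i>t}\mid X=x]$. So for every set $A$,
\begin{equation}\label{eq:large}
\sum_{x\in A}p(x)f_i^*(x)^2\,\ind{f_i^*(x)>2t}\le4\,\E\big[\theta_i^2\ind{\theta_i>t,\ X\in A}\big].
\end{equation}
Take $A=\cC$ and $t=4K\log n$. On the event in \eqref{eq:large} we have $R^2\ge\theta_i/4\ge K\log n$, so the right side is $\lesssim1/n$ by \eqref{eq:poi}. At each remaining point of $\cC$, Lemma~\ref{lem:rob} gives $\lesssim(\log n)^2/n$. Thus, for every prior,
\begin{equation}\label{eq:corner}
\text{the regret incurred on }\cC\text{ is }\lesssim(\log n)^{d+2}/n .
\end{equation}

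\subsection{Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:moment}}

\paragraph{The extreme ranges.}
Lemma~\ref{lem:rob}, \eqref{eq:growth} and the inequality $X_i^2\ind{X_i\ge2}\le2X_i(X_i-1)$ give $\Reg_\pi(\hat f)\lesssim\E|\theta|^2$. This covers $h,s\le1/n$. The first bound in \eqref{eq:TL}, together with \eqref{eq:corner}, gives $\Reg_\pi(\hat f)\lesssim1+\Psi(0)$. This covers $h,s\ge n^{2/d}$ for all three classes.

\paragraph{The ranges $\log n\le h\le n^{2/d}$ and $1\le s\le n^{2/d}$.}
Let $z$ denote $h$ or $s$, and put $\beta=\log(e+n/z^{d/2})$. Considering $z\le n^{1/d}$ and $z>n^{1/d}$ separately shows that
\begin{equation}\label{eq:beta}
h\beta\gtrsim\log^2n\ \text{ if }z=h,\qquad s\beta\gtrsim\log n\ \text{ and }\ s\beta^2\gtrsim\log^2n\ \text{ if }z=s.
\end{equation}
So \eqref{eq:corner} is within the claimed rates. The levels $L>8\beta$ contribute $\lesssim ze^{-\beta}\le z^{1+d/2}/n$.

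For $L\le8\beta$, use the second bound in \eqref{eq:TL}. On $\cP(h)$ take $t=h$, so that $\Psi(t)=0$. On $\SubE(s)$ take $t=Cs\beta\ge\log n$, so that $\Psi(t)\lesssim(t+s)e^{-t/s}\lesssim se^{-\beta}$. The levels form a geometric sequence, so their total is $\lesssim(t\beta)^{1+d/2}/n$, as claimed.

\paragraph{Moment classes.}
Let $1\le s\le n^{2/d}$ and $H=(ns^\alpha)^{1/(\alpha+d/2)}$. The claimed rate is $H^{1+d/2}/n=s^\alpha H^{1-\alpha}$, which dominates \eqref{eq:corner}. We have $\Psi(t)\le s^\alpha t^{1-\alpha}$. At level $L$ take $t=H/L^2\ge\log n$. Then
\[
\sum_LT_L\le\frac{H^{1+d/2}}{n}\sum_L\big(L^{-1-d/2}+L^{2\alpha-2}e^{-L/8}\big)\lesssim\frac{H^{1+d/2}}n .
\]

\paragraph{The ranges $1/n\le h\le\log n$ and $1/n\le s\le1$.}
Let $\kappa=\kappa(n,h)$ in the first case and $\kappa=\log n/\log(e+1/s)$ in the second. Then $c\le\kappa\le\log n$. The Chernoff bound gives
\[
\PP(X_i\ge y)\le(eh/y)^y\quad(y\ge h)\ \text{ on }\cP(h),\qquad \PP(X_i\ge y)\le3\Big(1+\frac1{2s}\Big)^{-y}\ \text{ on }\SubE(s),
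\]
where the latter uses $\E e^{\theta_i/(2s)}\le3$. Hence, for a large constant $C_3$, the set $A=\{|x|_\infty\le C_3\kappa\}$ satisfies $\PP(X\notin A)\lesssim n^{-8}$. Take $K\ge C_3$, so that $A\subset\cC$. By Lemma~\ref{lem:rob}, \eqref{eq:growth} and Cauchy--Schwarz, the regret outside $A$ is
\[
\lesssim\E\big[(|X|^2+|\theta|^2)\ind{X\notin A}\big]\lesssim n^{-2},
\]
which is within the claimed rates.

The set $A$ has $\lesssim\kappa^d$ points. On $\cP(h)$ we have $f_i^*\le h\lesssim\kappa$, and Lemma~\ref{lem:rob} gives the total $h\kappa^{d+1}/n$.

On $\SubE(s)$ put $t=2s\log(e+ns^2)\lesssim\kappa$. The points with $f_i^*\le2t$ contribute $\lesssim t\kappa^{d+1}/n$. The origin contributes $\lesssim s/n$, because $f_i^*(0)\le\E\theta_i/\E e^{-|\theta|_1}\lesssim s$. For the remaining points use \eqref{eq:large} and $\PP(X\ne0\mid\theta)\le|\theta|_1$. They contribute
\[
\lesssim\E\big[|\theta|_1^3\ind{\theta_i>t}\big]\lesssim s^3e^{-t/(2s)}\le s/n .
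\]
This completes the proof of the upper bounds. \qed

\section{Regret lower bounds}\label{sec:lower}

We write $d_H^2(P,P')=\sum(\sqrt P-\sqrt{P'})^2$. This quantity is jointly convex and subadditive over products, and $d_H$ bounds the total variation distance.

\subsection{Perturbing a prior on one block}

We need two one-dimensional facts, proved in Appendix~\ref{app:tech}. In both, $a>0$, $k\ge1$ is an integer, and $\lambda=\min\{a,\sqrt{ak}\}$.

\begin{lemma}\label{lem:poin}
There is an absolute integer $C_0$ with the following property. Let $p$ be a Poisson mixture whose prior is supported on $[a,a+\lambda]$. There is a set $\cZ\subset\Z_+$, containing $0$ and $1$ and having at most $C_0k$ points, such that every bounded $g$ vanishing on $\cZ$ satisfies
\[
\sum_xp(x)(\Delta g(x))^2\ge\frac{ck}{a}\sum_xp(x)g(x)^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:lagr}
Let $N=2C_0k$ and $\vartheta_j=a+j\lambda/N$ for $0\le j\le N$. There are functions $F_j$ on $\Z_+$ such that, for $X\sim\mathrm{Poi}(\vartheta_{j'})$,
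\[
\E F_j(X)=\ind{j=j'},\qquad \E F_j(X)^2\le(2+k/a)^{Ck}.
\]
\end{lemma}

Lemma~\ref{lem:lagr} shows that many perturbations of the marginal come from valid priors. Lemma~\ref{lem:poin} shows that a constant fraction of them move the Bayes rule substantially.

\begin{lemma}\label{lem:block}
There are $C_4\ge1$ and $c_4>0$ with the following property. Let $h>0$, $k\in\{1,2,\dots\}$, $a\in[h/4,h/2]^d$ and $n_*\ge(2+k/h)^{C_4k}$. There is a finite family of priors $\pi_v$ on the block
\[
J=\prod_i\big[a_i,\ a_i+\min\{a_i,\sqrt{a_ik}\}\big]\subset[0,h]^d,
\]
with marginals $p_v$ and Bayes rules $f_v$, for which the following holds. Draw $v$ uniformly, and draw $n$ training points from $(1-\eta)p'+\eta p_v$, where $p'$ is any fixed distribution and $n\eta\le n_*$. Then every estimator satisfies
\[
\E\sum_{x\ne0}p_v(x)|\hat f(x)-f_v(x)|^2\ge c_4\,\frac{hk^{d+1}}{n_*}.
\]
\end{lemma}

\begin{proof}
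Let $\pi_\circ$ be uniform on the product of the grids of Lemma~\ref{lem:lagr}. Its marginal $p_\circ$ is a product distribution. Let $f_\circ\ge h/4$ be the first coordinate of its Bayes rule. In this proof, norms and inner products are those of $L^2(p_\circ)$.

For a function $\psi$ on the grid, let $\mathsf T\psi(x)=\E_{\pi_\circ}[\psi(\theta)\mid X=x]$. The value of $\psi$ at the grid point with index $(j_1,\dots,j_d)$ is $(N+1)^d\langle\mathsf T\psi,\prod_iF_{j_i}\rangle$, where the $i$th factor is the function from Lemma~\ref{lem:lagr} for coordinate $i$. Hence
\begin{equation}\label{eq:inv}
\|\psi\|_\infty\le(2+k/h)^{Ck}\|\mathsf T\psi\|.
\end{equation}
Take $\cZ$ from Lemma~\ref{lem:poin} for the first coordinate. Let $U$ be the space of $\psi$ such that $\mathsf T\psi(x)=0$ whenever $x_1\in\cZ$. Membership is ensured by $|\cZ|$ linear conditions on each grid line in the first direction. So $D=\dim U$ satisfies $k^d\le D\le(N+1)^d$.

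Choose a basis $\psi_1,\dots,\psi_D$ of $U$ such that the functions $g_j=\mathsf T\psi_j$ are orthonormal and the functions $\varphi_j=f_\circ\Delta_1g_j$ are orthogonal. Lemma~\ref{lem:poin}, applied on each line, gives $\|\varphi_j\|^2\gtrsim hk$. Also $\varphi_j(0)=0$, because $0,1\in\cZ$.

Let $\epsilon=c/\sqrt{n_*}$ with $c$ small. For $v\in\{\pm1\}^D$ put $\psi_v=\epsilon\sum_jv_j\psi_j$ and $g_v=\mathsf T\psi_v$. For large $C_4$, \eqref{eq:inv} gives $\|g_v\|_\infty\le\|\psi_v\|_\infty\le1/8$. Define
\[
d\pi_v=\frac{1+\psi_v}{Z_v}\,d\pi_\circ,\qquad Z_v=1+\langle g_v,1\rangle .
\]
Then $p_v=p_\circ(1+g_v)/Z_v\ge p_\circ/2$. If $v,v'$ differ in one sign, then $\|g_v-g_{v'}\|=2\epsilon$ and $|Z_v-Z_{v'}|\le2\epsilon$. Thus $d_H^2(p_v,p_{v'})\lesssim\epsilon^2$, and the two laws of the training sample are at squared Hellinger distance $\lesssim n\eta\epsilon^2\le c^2$. For small $c$, any guess of $v_j$ is therefore wrong with probability at least $1/4$.

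Apply this to the sign of $\langle\hat f_1-f_\circ,\varphi_j\rangle$. With $\Gamma=\epsilon^2\sum_j\|\varphi_j\|^2$, Bessel's inequality gives
\[
\E\sum_{x\ne0}p_\circ\,\big(\hat f_1-f_\circ-f_\circ\Delta_1g_v\big)^2\ge\Gamma/4 .
\]
The first coordinate of $f_v$ is $f_\circ+f_\circ\Delta_1g_v/(1+g_v)$. It differs from $f_\circ+f_\circ\Delta_1g_v$ by a function of squared norm at most $\Gamma/49$. The quantity in the lemma is thus at least $\frac12(\frac18-\frac1{49})\Gamma\gtrsim hk^{d+1}/n_*$.
\end{proof}

\subsection{Combining blocks}

\begin{proposition}\label{prop:lower}
For $0<\mu\le1$, let $\cP(\mu,h)=\{(1-\mu)\delta_0+\mu\pi':\pi'\in\cP(h)\}$. There is a constant $C_5$ such that the following hold.
\begin{enumerate}
\item[(i)] If $n\mu\ge3$ and $\kappa(n\mu,h)\ge C_5$, then $\MR_n(\cP(\mu,h))\gtrsim h\,\kappa(n\mu,h)^{d+1}/n$.
\item[(ii)] If $h\ge C_5\log n$, then
\[
\MR_n(\cP(\mu,h))\gtrsim\min\Big\{\mu h,\ \frac{h^{1+d/2}}{n}\log^{1+d/2}\Big(e+\frac{n\mu}{h^{d/2}}\Big)\Big\}.
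\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma~\ref{lem:block} with $\eta=\mu$, $n_*=n\mu$ and $k=\lfloor\kappa(n\mu,h)/C_4\rfloor$. Its hypothesis holds because $k\le\log(n\mu)$. At each $x\ne0$, the atom at the origin multiplies the marginal by $\mu$ and leaves the Bayes rule unchanged.

(ii) Let $A$ be a large constant. For an integer $k\ge1$, consider the blocks whose lower corners lie in
\[
\big(h/4+A\sqrt{hk}\,\Z_+\big)^d\cap[h/4,h/2)^d .
\]
Their number $b_k$ is nonincreasing in $k$, and $b_k\asymp(h/k)^{d/2}$ for $k\le h$. Fix the least $k$ with $n\mu/b_k\le3^{C_4k}$, and put $n_*=3^{C_4k}$. Then $k\le\lceil\log n\rceil$, so $A^2k\le h$ if $C_5\ge2A^2$. The blocks have sides at most $\sqrt{hk}$. They are at distance at least $A\sqrt{hk}/4$ from each other and from the origin.

On each block, independently draw a prior from the family in Lemma~\ref{lem:block}. Give each of these priors mass $\mu/b_k$, and put the remaining mass at the origin. Let $\ell$ be the component that generates the test pair $(\theta,X)$, and let $f^{(\ell)}$ be its Bayes rule, which is zero for the origin. For a fixed prior, $f^*(X)=\E[f^{(\ell)}(X)\mid X]$. So by orthogonality,
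\begin{equation}\label{eq:genie}
\E|\hat f(X)-f^*(X)|^2\ge\E|\hat f(X)-f^{(\ell)}(X)|^2-\E|f^{(\hat\ell)}(X)-f^{(\ell)}(X)|^2,
\end{equation}
where $\hat\ell$ is the block, or the origin, nearest to $X$. Apply Lemma~\ref{lem:block} to each block with $\eta=\mu/b_k$, conditionally on the other blocks. The first term on the right averages to at least $c_4\mu hk^{d+1}3^{-C_4k}$.

For the second term, note that $\hat\ell=\ell$ whenever $\theta=0$. If $\hat\ell\ne\ell$, then $|X-\theta|\ge A\sqrt{hk}/8$. Each Bayes rule takes its values in its own block, so on this event
\[
|f^{(\hat\ell)}(X)-f^{(\ell)}(X)|\le C|X-\theta|\le C(2\sqrt h\,R+R^2)
\qquad\text{and}\qquad R\ge A\sqrt k/24 .
\]
By \eqref{eq:poi}, the second term is at most $C\mu he^{-cA^2k}$, with $C,c$ independent of $A$. For large $A$ this is at most half of our lower bound on the first term, for every $k\ge1$. Hence
\[
\MR_n(\cP(\mu,h))\gtrsim\mu hk^{d+1}3^{-C_4k}.
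\]
If $k=1$, this is $\gtrsim\mu h$. If $k>1$, minimality gives $3^{C_4k}\lesssim n\mu/b_k$, so the bound is $\gtrsim(hk)^{1+d/2}/n$. Finally, $3^{C_4k}\ge n\mu/b_k\gtrsim n\mu/h^{d/2}$ implies $k\gtrsim\log(e+n\mu/h^{d/2})$.
\end{proof}

\subsection{Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:moment}}

\paragraph{Bounded priors.}
Consider the point masses at $\frac h2e_1$ and $(\frac h2+\epsilon)e_1$, with $\epsilon=c\min\{h,\sqrt{h/n}\}$. Their Bayes rules equal these two points on the supports of their marginals, and the marginals are at squared Hellinger distance at most $\epsilon^2/h$. Le Cam's two-point method, applied to the training and test observations together, gives
\begin{equation}\label{eq:two}
\MR_n(\cP(h))\gtrsim\min\{h^2,h/n\}.
\end{equation}
This is the claimed rate when $\kappa(n,h)<C_5$. If $\kappa(n,h)\ge C_5$ and $h\le C_5\log n$, use Proposition~\ref{prop:lower}(i) with $\mu=1$. If $h\ge C_5\log n$, use part (ii) with $\mu=1$.

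\paragraph{Subexponential priors.}
The inclusion $\cP(s\log2)\subset\SubE(s)$ settles the cases $s\le n^{-1/2}$ and $s\ge n^{2/d}$. For the remaining cases, note that $\SubE(s)$ contains every prior on $[0,s\log(1/\mu)]^d$ with mass at most $\mu$ away from the origin.

Let $1\le s\le n^{2/d}$, and put $\beta=\log(e+n/s^{d/2})$, $\mu=e^{-\beta/2}$ and $h=s\beta/2$. Then
\[
\log(e+n\mu/h^{d/2})\asymp\beta,\qquad \mu h\gtrsim s\beta^{d+2}e^{-\beta}\asymp s^{1+d/2}\beta^{d+2}/n .
\]
If $h\ge C_5\log n$, Proposition~\ref{prop:lower}(ii) gives the claim. Otherwise $s\asymp1$ and $\kappa(n\mu,h)\asymp h\asymp\log n$, and part (i) gives it.

Let $n^{-1/2}\le s\le1$ and $\kappa=\log n/\log(e+1/s)$. If $\kappa\ge2C_5$, take $\mu=n^{-1/2}$ and $h=\frac s2\log n$. Then $\kappa(n\mu,h)=\kappa/2$, and part (i) gives the claim.

If $\kappa<2C_5$, then $s\lesssim n^{-c}$. Put $\mu=(e+ns^2)^{-1/2}$ and $h=s\log(1/\mu)\le1$. We must prove a lower bound of order $h/n$. Let $\gamma=\mu h/6$. For $\vartheta\in[h/2,h]$, consider the prior with mass $\gamma e^\vartheta/\vartheta\le\mu$ at $\vartheta e_1$ and the rest at the origin. Its marginal satisfies
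\[
p_\vartheta(je_1)=\gamma\,\vartheta^{j-1}/j!\quad(j\ge1),\qquad p_\vartheta(0)\ge1-e^{-1/2}.
\]
The Fisher information about $\vartheta$ is therefore $\lesssim\gamma/h\le\mu$. Since $n\mu h^2\gtrsim1$, we can pick two values of $\vartheta$ at distance $c/\sqrt{n\mu}$, and the two laws of the training sample are then within total variation $1/2$. The point $e_1$ has probability $\gamma$, and $f_1^*(e_1)=\vartheta$. Le Cam's method gives regret $\gtrsim\gamma/(n\mu)\asymp h/n$.

\paragraph{Moment classes.}
For $s\ge n^{2/d}$, use $\cP(s)\subset\mathcal M_\alpha(s)$. Otherwise let $H=(ns^\alpha)^{1/(\alpha+d/2)}\ge s$ and $\mu=(s/H)^\alpha$. Then $\cP(\mu,H)\subset\mathcal M_\alpha(s)$ and $n\mu=H^{d/2}$. Proposition~\ref{prop:lower}(ii) gives the lower bound $H^{1+d/2}/n$. \qed

\appendix

\section{Properties of Poisson mixtures}\label{app:mix}

\subsection*{Proof of \eqref{eq:poi}}
It suffices to treat $d=1$. We have
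\[
q_\theta(x)=q_x(x)\exp\{-(x\log(x/\theta)-x+\theta)\}.
\]
Stirling's formula gives $q_x(x)\le(x+1)^{-1/2}$. The inequality $\log y\ge2(1-y^{-1/2})$ gives $x\log(x/\theta)-x+\theta\ge(\sqrt x-\sqrt\theta)^2$. This proves the first bound. The second follows by grouping the values of $x$ according to $\lfloor\sqrt x\rfloor$, since $\sum(x+1)^{-1/2}\le3$ within each group. \qed

\subsection*{Proof of Lemma~\ref{lem:reg}}
We have $\dist(X,Q)^2/8\le\dist(\theta,Q)^2/4+R^2/4$. By \eqref{eq:poi} and Jensen's inequality, $\E[e^{-R^2/4}\mid\theta]\ge c$. This proves \eqref{eq:mass}.

Now assume $m(Q)\le2e^L$, and define
\[
G(x)=\prod_i(x_i+1)^{-1/2}\int e^{-|\sqrt x-\sqrt\theta|^2/2}\,d\pi(\theta).
\]
For $x\in W$ we have $\dist(x,Q)\le5\sqrt{dL}$ and $\prod_i(x_i+1)^{-1/2}\le1/\nu$. Thus \eqref{eq:mass} gives, for some $C_1\ge1$ depending only on $d$,
\begin{equation}\label{eq:G}
G(x)\le e^{C_1L}/(n\nu)\le e^{C_1L}\rho\qquad(x\in W).
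\end{equation}

\emph{Part (a).} We may assume $p(x)>0$. Let $r^2=\E[R^2\mid X=x]$. Jensen's inequality, \eqref{eq:poi} and \eqref{eq:G} give $p(x)e^{r^2/2}\le e^{C_1L}\rho$. Since $x_i\le2a_i$,
\[
|u_i(x)|\le2\sqrt{x_i}\,r+r^2+1\le3\sigma_i\sqrt L\,r+r^2+1 .
\]
If $r^2\le4C_1L$, the first alternative holds with a suitable $C_2\ge1$. Otherwise $p(x)\le\rho e^{-r^2/4}$ and $|u_i(x)|\le5\sigma_ir^2$, so the second holds. Finally, if $|u_i(x)|>C_2\sigma_iL$, the second alternative gives $p(x)|u_i(x)|\le\rho\sigma_i$. This proves \eqref{eq:lip}.

\emph{Part (b).} If no coordinate is smooth, then $\xi=0$. Otherwise fix a smooth coordinate and temporarily drop its index. Thus $a=\sigma^2L$, $\sigma\ge32$ and $x\in[a/2,2a]$. Let $\zeta\in\mathbb C$ satisfy $|\zeta-\theta|\le\sigma L$, and put $y=|\sqrt x-\sqrt\theta|$ and $z=|\sqrt{|\zeta|}-\sqrt\theta|$. By \eqref{eq:poi},
\[
|q_\zeta(x)|=e^{|\zeta|-\operatorname{Re}\zeta}q_{|\zeta|}(x)\le(x+1)^{-1/2}\exp\big(|\zeta|-\operatorname{Re}\zeta+3z^2-\tfrac34y^2\big).
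\]
If $\theta\ge a/16$, then $\operatorname{Re}\zeta\ge a/32$, so both $|\zeta|-\operatorname{Re}\zeta$ and $z^2$ are at most $16L$. If $\theta<a/16$, then $|\zeta|-\operatorname{Re}\zeta\le2\sigma L$, $z^2\le\sigma L$ and $y^2\ge\sigma^2L/5$. Since $5\sigma-\sigma^2/20\le125$, in both cases
\[
|q_\zeta(x)|\le e^{125L}(x+1)^{-1/2}e^{-y^2/2}.
\]
Now $\nabla^kq_\theta=(-\partial_\theta)^kq_\theta$, and $k!/(\sigma L)^k\le\sigma^{-k}$ for $k\le L$. Apply Cauchy's estimate in this coordinate and \eqref{eq:poi} in the others, and integrate over $\pi$. For every smooth $j$ we obtain
\[
|\nabla_j^kp(x)|\le\sigma_j^{-k}e^{125L}G(x)\qquad(x\in W,\ 0\le k\le L).
\]
Placing one difference on each of $k$ uniform factors of $\chi_j$ shows that $|\nabla_j^k\chi|\le(2/\sigma_j)^k$ for $k\le L$. The discrete Leibniz rule reads
\[
\nabla_j^Lg(x)=\sum_{k=0}^L\binom Lk\,\nabla_j^kp(x)\ (\nabla_j^{L-k}\chi)(x-ke_j).
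\]
The function $\chi_j$ vanishes on the last $L$ points of $W_j$. So $\nabla_j^Lg$ is supported in $W$, and it is the same whether computed on $\Z^d$ or on $\T$. By \eqref{eq:G},
\begin{equation}\label{eq:high}
|\nabla_j^Lg|\le(3/\sigma_j)^Le^{(125+C_1)L}\rho .
\end{equation}

Take Fourier transforms in the smooth coordinates, with frequencies in $[-\pi,\pi]$, and let $\Omega=\max_{j\text{ smooth}}\sigma_j|\omega_j|$. The transform of $\xi$ is that of $g$ restricted to $\{\Omega>K\}$. On this set, for smooth $i$,
\[
1+\sigma_i^2\omega_i^2\le2K^{-L}\Omega^{2L}\le2K^{-L}\sum_{j\text{ smooth}}\big(2\sigma_j|1-e^{-\mathrm i\omega_j}|\big)^{2L}.
\]
Parseval's identity and \eqref{eq:high} give
\[
\sum_\T\xi^2+\sigma_i^2\sum_\T(\Delta_i\xi)^2\le2d\,\Big(\frac{36\,e^{250+2C_1}}{K}\Big)^L\rho^2|W| .
\]
Since $\rho|W|\lesssim L^{d+1}/n$, the right side is $\lesssim\rho/n$ once $K\ge72\,e^{250+2C_1}$. \qed

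\section{Proof of technical results}\label{app:tech}

\subsection*{Proof of Lemma~\ref{lem:rob}}
Write $p=p(x)$, which we may assume positive, and put $y=x_i+1$, $N=N(x)$ and $N'=N(x+e_i)$. The point $x+e_i$ has probability $pf/y$. Let $\E_m$ denote expectation with sample size $m$. Since $(N+1)^{-2}\le2/((N+1)(N+2))$, the multinomial formula gives, for any $F\ge0$,
\[
\E_n\frac{F(N,N')}{(N+1)^2}\le\frac{2\,\E_{n+2}[F(N-2,N')\ind{N\ge2}]}{(n+1)(n+2)p^2}.
\]
Taking $F=y^2(N'-1)_+^2\le y^2N'(N'-1)$ gives $\E\hat f_i(x)^2\le2f^2$. This proves the first bound. It also proves the second when $np<1$.

When $np\ge1$, take $F=(y(N'-1)_+-f(N+1))^2$. Then
\[
F(N-2,N')=\big(yN'-fN+f-y\ind{N'\ge1}\big)^2 .
\]
Under $\E_{n+2}$, the variable $yN'-fN$ has mean zero and variance $(n+2)p(yf+f^2)$. Also $y^2\,\PP(N'\ge1)\le(n+2)pyf$. So the expectation of the last display is $\lesssim np(yf+f^2)$, and the second bound follows. \qed

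\subsection*{Proof of Lemma~\ref{lem:poin}}
The posterior mean lies in $[a,a+\lambda]$, so
\begin{equation}\label{eq:rat}
\frac a{x+1}\le\frac{p(x+1)}{p(x)}\le\frac{a+\lambda}{x+1}.
\end{equation}
Suppose that $g(y)=0$ and $p(x+1)\le\beta^2p(x)$ for all $x\ge y$, where $\beta<1$. With $L^2(p)$ norms restricted to $x\ge y$,
\begin{equation}\label{eq:hardy}
\|g\|=\Big(\sum_{x\ge y}p(x+1)g(x+1)^2\Big)^{1/2}\le\beta(\|g\|+\|\Delta g\|),
\quad\text{so}\quad\|\Delta g\|\ge(\beta^{-1}-1)\|g\|.
\end{equation}
If $k\ge a/16$, take $\cZ=\{0,\dots,128k\}$ and apply \eqref{eq:hardy} with $y=128k$ and $\beta^2=a/(64k)\le1/4$.

If $k<a/16$, put $b=\sqrt{k/a}<1/4$, so that $\lambda=ab\ge4$. Let $y_-=\lfloor a-\lambda\rfloor$ and $y_+=\lceil a+2\lambda\rceil$. Let $\cZ$ consist of $0$, $1$, $y_+$ and the points $y_-+j\lfloor1/b\rfloor\le y_+$ with $j\ge0$. It has $O(\lambda b)=O(k)$ points. We show that $\|\Delta g\|\gtrsim b\|g\|$ on each of three ranges.
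\begin{itemize}
\item On $x\ge y_+$, apply \eqref{eq:hardy} with $\beta^2=(1+b)/(1+2b)\le1-b/2$.
\item On $x<y_-$, \eqref{eq:rat} gives $p(x)\le(1-b)p(x+1)$. Writing $g(x)=g(x+1)-\Delta g(x)$ and using $g(y_-)=0$ yields $\|g\|\le\sqrt{1-b}\,\|g\|+\|\Delta g\|$.
\item On $y_-\le x<y_+$, \eqref{eq:rat} gives $|\Delta\log p|\lesssim b$, so $p$ varies by a bounded factor between consecutive points of $\cZ$. If $z$ is the last point of $\cZ$ not exceeding $x$, then $g(x)^2\le b^{-1}\sum_{z\le y<x}(\Delta g(y))^2$. Summing over $x$ gives $\|g\|^2\lesssim b^{-2}\|\Delta g\|^2$.
\end{itemize}
Adding the squares of the three inequalities proves the lemma. \qed

\subsection*{Proof of Lemma~\ref{lem:lagr}}
Let $P_j$ be the Lagrange polynomial of degree $N$ with $P_j(\vartheta_{j'})=\ind{j=j'}$. Let $F_j$ be its unbiased polynomial estimator, obtained by replacing each $\theta^l$ by $X(X-1)\cdots(X-l+1)$.

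For $X\sim\mathrm{Poi}(\vartheta)$, the monic Charlier polynomials $\mathsf c_l$ are orthogonal with $\E\,\mathsf c_l(X)^2=l!\,\vartheta^l$. Their means under $\mathrm{Poi}(\theta)$ are $(\theta-\vartheta)^l$. Hence $F_j=\sum_lP_j^{(l)}(\vartheta)\,\mathsf c_l/l!$, and
\[
\E F_j(X)^2=\sum_{l=0}^N\frac{\vartheta^l}{l!}\,P_j^{(l)}(\vartheta)^2 .
\]
Let $\vartheta$ be a grid point and $\varrho=\sqrt{2aN}\ge\lambda$. On the complex disc of radius $\varrho$ about $\vartheta$,
\[
|P_j|\le\frac{(2\varrho N/\lambda)^N}{j!\,(N-j)!}\le(4e\varrho/\lambda)^N .
\]
For $l\le N$ we have $l!\,\vartheta^l\le\varrho^{2l}$. Cauchy's estimate therefore bounds the sum by $(N+1)(4e\varrho/\lambda)^{2N}$. Since $\varrho^2/\lambda^2=4C_0\max\{1,k/a\}$, this is at most $(2+k/a)^{Ck}$. \qed

\end{document}
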